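\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{The Gelfond-Schnirelman method is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfond-Schnirelman method bounds Chebyshev's $\psi$-function
from below by integrating a small polynomial with integer
coefficients, and reading the denominator of the integral from the
exponents. Weighted Vandermonde determinants give in this way
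$\int_1^x\psi(t)\,dt\ge 0.99035\,x^2/2$, and Pritsker showed that
no weight gives the constant $1$. We construct nonnegative integer
polynomials for which the same argument recovers
$\int_1^x\psi(t)\,dt$ up to a bounded error. Hence the optimal
constant of the method is $1$. This comes from an extremal problem
in one variable, which we solve to second order: if the exponents
$k-1$ are restricted by $k\mid\lcm(1,\ldots,N)$, then the least
norm on $[0,1]$ of an integer polynomial with nonzero integral is
$(1+N^{-2(e^\gamma-1)+o(1)})/\lcm(1,\ldots,N)$. The construction
does not use the Prime Number Theorem, and it does not give a new
proof of that theorem.
\end{abstract}

\maketitle

\section{Lower bounds for Chebyshev's function}

Let $L_N:=\lcm(1,\ldots,N)$, and let $\psi(x):=\sum_{p^m\le x}\log
p$ be Chebyshev's function, so that $\psi(N)=\log L_N$. The Prime
Number Theorem (PNT) is equivalent to each of the relations
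\begin{equation} \label{1.1}
\psi(x)\sim x \qquad\mbox{and}\qquad \int_1^x\psi(t)\,dt\sim
\frac{x^2}{2} \qquad\mbox{as } x\to\infty
\end{equation}
(see \cite{Ing}). In 1936, Gelfond and Schnirelman found a very
short route to lower bounds for $\psi$ (see \cite[pp.
285--288]{Che} and \cite[Ch. 10]{Mon}). We describe it for any
number of variables. Given a nonzero polynomial
$P=\sum a_{i_1\ldots i_d}\,x_1^{i_1}\cdots x_d^{i_d}$ with integer
coefficients, write $\|P\|$ for its sup norm on $[0,1]^d$, and put
\[
\den P:=\lcm\{(i_1+1)\cdots(i_d+1):\ a_{i_1\ldots i_d}\neq0\}.
\]
This number depends only on which monomials occur in $P$. The
coefficients are not allowed to cancel any part of it. Termwise
integration shows that the integral of $P$ over the cube is a
multiple of $1/\den P$. Therefore
\begin{equation} \label{1.2}
\log\den P\ge-\log\|P\| \qquad\mbox{if } \int_{[0,1]^d}P\neq0,
\end{equation}
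and in particular if $P\ge0$ on the cube.

Gelfond and Schnirelman took $d=1$ and $\deg P<N$. Then $\den P$
divides $L_N$, and \eqref{1.2} gives $\psi(N)\ge-\log\|P\|$.
Gorshkov \cite{Gor} proved that such polynomials are never small
enough for \eqref{1.1}. By the recent bounds of Niedbala Giraudin
\cite{Nie}, they satisfy $-\log\|P\|<0.8623\,N$ for large $N$. The
polynomials of degree less than $N$ whose integral is exactly
$1/L_N$ were studied in \cite{Baz}, \cite{San} and \cite{BS}.
Their norms are thus exponentially larger than their integrals.

Many variables do much better for the second relation in
\eqref{1.1}. For an integer $x\ge2$, define
\begin{equation} \label{1.3}
G(x):=\sup\left\{-\log\|P\|:\ \den P \mbox{ divides } L_1L_2\cdots
L_{x-1}\right\},
\end{equation}
where $P$ runs over the nonzero integer polynomials, in any number
of variables, that are nonnegative on the unit cube. By
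\eqref{1.2},
\begin{equation} \label{1.4}
\int_1^x\psi(t)\,dt=\log(L_1\cdots L_{x-1})\ge G(x),
\end{equation}
and $G(x)$ is the best lower bound that this argument can deliver.
Nair \cite{Nai} and Chudnovsky \cite{Chu} used squares of weighted
Vandermonde determinants. Pritsker \cite{Pri} extended their work
to all weights $w=\prod|f_i|^{\alpha_i}$ with $f_i\in\Z[x]$ and
$\alpha_i>0$. If one multiplies the polynomials that he uses for
successive ranges, each in its own variables, then the proof of
his main result \cite[Theorem 1.1]{Pri} gives
\begin{equation} \label{1.5}
G(x)\ge B(w)\,\frac{x^2}{2}+O(x\log^2x), \qquad
B(w):=\frac{-2\log c_w}{4\sum\alpha_i\deg f_i+3},
\end{equation}
where $c_w$ is the weighted capacity of $[0,1]$. The largest known
value is that of Nair and Chudnovsky, $B(w)=0.99035\ldots$ (see
also \cite{Mar}), and we are not aware of a larger constant
obtained from \eqref{1.2}. Pritsker proved that $B(w)<1$ for every
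$w$, and he proposed to look for better families of polynomials.
We show that there is a family for which essentially nothing is
lost in \eqref{1.4}.

\begin{theorem} \label{thm1.1}
For integers $x\ge2$, we have
\begin{equation} \label{1.6}
G(x)=\int_1^x\psi(t)\,dt+O(1).
\end{equation}
\end{theorem}

It follows from \eqref{1.1} that $G(x)\sim x^2/2$. Thus the
constant $B(w)$ of \eqref{1.5} is replaced by $1$, which is best
possible. The remainder is the true one as well. For instance,
$G(x)=x^2/2+O(x^{3/2})$ holds if and only if the Riemann
hypothesis does (cf. \cite{Ing}).

In the earlier work, the relation $k\mid L_N$ is secured by the
inequality $k\le N$. Our gain comes from also using divisors of
$L_N$ that exceed $N$. Once they are admitted, a single variable
suffices. Let
\[
t_N:=\inf\left\{\|P\|:\ P\in\Z[x],\ \den P\mid L_N,\
\int_0^1P(x)\,dx\neq0\right\},
\]
and let $t_N^+$ be the same infimum over those $P$ that are
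positive on $(0,1)$. Then \eqref{1.2} says that $L_Nt_N\ge1$. We
find how close to equality this is.

\begin{theorem} \label{thm1.2}
Let $\gamma$ be Euler's constant, and set
$\kappa:=2(e^\gamma-1)=1.562\ldots$ Then
\begin{equation} \label{1.7}
L_N\,t_N=1+N^{-\kappa+o(1)} \quad\mbox{and}\quad
L_N\,t_N^+=1+N^{-\kappa+o(1)} \quad\mbox{as } N\to\infty.
\end{equation}
\end{theorem}

If less precision is required, the degree need only be slightly
larger than $N$. In many variables it need not be increased at
all.

\begin{proposition} \label{prop1.3}
Let $\varepsilon>0$, and let $N$ be sufficiently large.

\textup{(i)} There is $P\in\Z[x]$ of degree less than
$N^{1+\varepsilon}$, positive on $(0,1)$, such that $\den P=L_N$
and $\|P\|=(1+o(1))/L_N$.

\textup{(ii)} Let $M:=\lfloor\sqrt N\rfloor$ and
$d:=\lfloor\varepsilon\sqrt N\rfloor$. There is
$P\in\Z[x_1,\ldots,x_d]$ of degree less than $N$ in each variable,
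positive on $(0,1)^d$, such that $\den P$ divides $L_NL_M^d$ and
$\|P\|\le1/L_N$.
\end{proposition}

The extra factor $L_M^d$ in (ii) is at most $e^{2\varepsilon N}$.
Since our polynomials are positive, they can be integrated against
any measure. This shows that Lebesgue measure has asymptotically
the smallest denominators, a statement that is not contained in
the PNT.

\begin{corollary} \label{cor1.4}
Fix $\varepsilon>0$. Let $\mu$ be a probability measure on $[0,1]$
with $\mu((0,1))>0$. Suppose that the moments $\int x^{k-1}d\mu$,
where $k\mid L_N$ and $k\le N^{1+\varepsilon}$, are rational with
a common denominator $q$. Then $q\ge(1-o(1))L_N$ as $N\to\infty$,
uniformly in $\mu$.
\end{corollary}

The only facts about primes used in the proofs are the elementary
estimates of Chebyshev, Mertens and Dickman. However, we do not
obtain a new proof of the PNT. The norms of our polynomials are
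found in terms of $L_N$, and the step from \eqref{1.6} to
$G(x)\sim x^2/2$ is equivalent to \eqref{1.1}. In this respect,
Theorem \ref{thm1.1} resembles the theorem of Diamond and
Erd\H{o}s \cite{DE}, who used the PNT to show that Chebyshev's own
method gives constants arbitrarily close to $1$. Also, our
polynomials are not Vandermonde determinants, so we make no claim
about $\sup_wB(w)$. The following questions are left open.

\begin{problem}
Prove that $G(x)\ge(1-o(1))\,x^2/2$ without appealing to the PNT.
Decide whether the degree in Proposition \ref{prop1.3}(i) can be
$O(N)$, if one only asks for $\|P\|\le e^{o(N)}/L_N$.
\end{problem}

\section{Integer polynomials with prescribed exponents}

The upper bounds of Section 1 are derived from one existence
theorem. Let $\rho$ be Dickman's function. It is positive,
continuous and nonincreasing on $[0,\infty)$, and it satisfies
\begin{equation} \label{2.1}
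\rho(v)=1,\quad 0\le v\le1, \qquad\mbox{and}\qquad
\int_1^\infty\rho(v)\,dv=e^\gamma-1
\end{equation}
(see \cite[Ch. III.5]{Ten}). We fix real numbers
\[
u>1,\qquad A\ge2,\qquad 0<\theta<\int_1^u\rho(v)\,dv.
\]
From now on, constants may depend on these numbers, and $N$ is
sufficiently large. Set $n:=N^u$ and $Q:=n/N$. We consider
integers of the form
\begin{equation} \label{2.2}
D=L_N\,p_1\cdots p_l\le e^{AN},
\end{equation}
where $l\ge0$ and $p_1,\ldots,p_l$ are distinct primes in $(N,n]$.
The case $D=L_N$ is included, because of Chebyshev's bounds
$N/2\le\psi(N)\le2N$.

\begin{theorem} \label{thm2.1}
For each $D$ as in \eqref{2.2}, there is $P\in\Z[x]$ of degree
less than $n$, positive on $(0,1)$, such that
\[
\den P=D,\qquad \int_0^1P(x)\,dx=\frac1D,\qquad
\|P\|\le\frac{1+O(N^{1-u}+N^{-2\theta})}{D}.
\]
\end{theorem}

This is a problem of approximation by M\"untz polynomials with
integer coefficients. Density theorems of this kind are due to
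Ferguson and von Golitschek \cite{FG}, and the language of
lattices is used for ordinary polynomials by Lipnicki \cite{Lip}.
Here we need an error smaller than $1/D$. At such a scale the
integral is an obstruction, as it can only take values in
$D^{-1}\Z$. We prove that it is the only obstruction, apart from
those at the endpoints.

For a finite nonempty set $K\subset\N$ and a function $f$ on $K$,
define
\begin{equation} \label{2.3}
\langle f\rangle_K:=\sum_{k\in K}kf(k)\prod_{j\in K,\ j\neq k}
\frac{j}{j-k}.
\end{equation}
This is the divided difference of $f$ at the nodes $K$, multiplied
by $(-1)^{|K|-1}\prod_{k\in K}k$. We denote the variable of $f$
by $z$. Given a constant $C_0>0$, put
\begin{equation} \label{2.4}
a:=\left\lceil\frac{C_0N}{\log Q}\right\rceil,\qquad
b:=\left\lceil\frac{2AN}{\log Q}\right\rceil,\qquad T:=Dn^6,
\end{equation}
and
\[
S:=\{k\in\N:\ a<k\le n,\ k\mid D\}.
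\]
Note that $a$ and $b$ are $o(N)$, and that $S$ contains all
integers in $(a,N]$. For a function $f$ on $S$, let
\[
[f]_l:=\max\{|\langle f\rangle_K|:\ K\subset S,\ |K|>l\}.
\]

\begin{theorem} \label{thm2.2}
There is a constant $C_0=C_0(u,A)$ with the following property. If
$\xi:S\to\Z$ satisfies $[\xi]_b\le T$, then
\[
\xi(k)=\varphi(k)+\frac{\lambda}{k},\qquad k\in S,
\]
where $\lambda\in\R$ and $\varphi$ is a polynomial of degree less
than $b$.
\end{theorem}

Theorem \ref{thm2.2} belongs to the circle of P\'olya's theorem on
integer-valued functions (see the survey \cite{Wal}, and \cite{JQ}
for dense subsets of $\N$). It is also similar in spirit to the
arithmetic characterization of the logarithm by Calegari, Dimitrov
and Tang \cite{CDT}. The first part of its proof is the usual
scheme of an auxiliary function followed by extrapolation, and it
shows that $\xi$ is rational. The second part excludes all poles
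other than $0$. It rests on the fact that $S$ contains long
progressions of multiples of $q$, for many different primes $q$.

\section{Proofs}

We first deduce the results of Section 1 from Theorem
\ref{thm2.1}. For a product of polynomials in separate variables,
the norm is the product of the norms, and $\den$ of the product
divides the product of the numbers $\den$ for the factors.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Since $\kappa>3/2$, Theorem \ref{thm1.2} provides, for each $l\ge
l_0$, a polynomial $P_l\in\Z[x]$ that is positive on $(0,1)$ and
has $\den P_l\mid L_l$ and $\|P_l\|\le(1+l^{-3/2})/L_l$. Take
$P_l=1$ for $l<l_0$. The product $\prod_{l<x}P_l(x_l)$ is
admissible in \eqref{1.3}. Hence
\[
G(x)\ge\sum_{l_0\le l<x}\left(\psi(l)-l^{-3/2}\right)
=\int_1^x\psi(t)\,dt+O(1).
\]
The opposite inequality is \eqref{1.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
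Let $0<\theta<e^\gamma-1$. By \eqref{2.1}, we can apply Theorem
\ref{thm2.1} with this $\theta$, with $D=L_N$, and with some
$u\ge3$. It gives $L_Nt_N^+\le1+O(N^{-2\theta})$. As $t_N\le
t_N^+$, it remains to bound $t_N$ from below.

Let $P=\sum_{k\in K}c_kx^{k-1}$ have a nonzero integral, where
each $c_k$ is a nonzero integer and each $k\in K$ divides $L_N$.
We may assume that $\|P\|\le2/L_N$. We use a classical type of
estimate for the coefficients of M\"untz polynomials (cf.
\cite[Ch. 4]{BE}). The rational function
\[
\left(\sum_{k\in K}\frac{c_k}{z+k}\right)\prod_{j\in K}
\frac{z+j}{z-j}
\]
has no poles in $\Re z\le0$ and vanishes at infinity. On the
imaginary axis, its modulus is $|\int_0^1x^zP(x)\,dx|\le\|P\|$.
The maximum principle, applied at $z=-k$, gives
\[
|c_k|\le2k\,\|P\|\prod_{j\in K,\ j\neq k}\frac{j+k}{|j-k|}.
\]
The factors with $j\le2k$ contribute at most $(3k)!/k!^3\le27^k$.
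For $j>2k$, the logarithm of a factor is at most
$2k/j+4k^2/j^2$. Consequently,
\begin{equation} \label{3.1}
|c_k|\le\|P\|\,B^k,\qquad\mbox{where } B:=400\,e^{2\Sigma},\quad
\Sigma:=\sum_{j\in K}\frac1j.
\end{equation}
Mertens' formula yields
\[
\sum_{j\mid L_N}\frac1j\le\prod_{p\le N}\left(1-\frac1p\right)^{-1}
=(e^\gamma+o(1))\log N,
\]
so that $B=N^{O(1)}$. Let $k_0:=\min K$. Since $|c_{k_0}|\ge1$, we
have $B^{k_0}\ge L_N/2$, and thus $k_0\gg N/\log N$. The positive
integers below $\min(k_0,N)$ divide $L_N$ and are absent from $K$.
Hence $\Sigma\le(e^\gamma-1+o(1))\log N$ and $B\le
N^{\kappa+o(1)}$. For $0\le x\le1/(2B)$, we find from \eqref{3.1}
that $|P(x)|\le4B\,2^{-k_0}\|P\|\le\|P\|/2$. Therefore
\[
\frac1{L_N}\le\left|\int_0^1P(x)\,dx\right|\le
\left(1-\frac1{4B}\right)\|P\|,
\]
and $L_N\|P\|\ge1+1/(4B)\ge1+N^{-\kappa-o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.3}]
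Part (i) is Theorem \ref{thm2.1} with $u=1+\varepsilon$ and
$D=L_N$. For (ii), let $\Pi$ be the product of the primes in
$(M,M^2]$, so that $\Pi\le e^{2M^2}$. These primes divide $L_N$
exactly once, and there are at most $3M$ other primes up to $N$.
Hence $L_N\le N^{3M}\Pi$.

Put $A:=3+4/\varepsilon$. Group the prime factors of $\Pi$
greedily into products not exceeding $e^{(A-2)M}$. All products
but the last exceed $e^{(A-3)M}$, so there are at most
$\varepsilon M/2+1\le d$ of them. Adding factors equal to $1$, we
write $\Pi=\Pi_1\cdots\Pi_d$. Apply Theorem \ref{thm2.1} with $M$
in place of $N$, with $u=2$ and $D=L_M\Pi_i$, and call the result
$P_i$. Then $P:=\prod_{i=1}^dP_i(x_i)$ has the required degrees
and denominator, and
\[
\|P\|\le\frac{(2/L_M)^d}{\Pi}\le\frac{N^{3M}(2/L_M)^d}{L_N}
\le\frac1{L_N},
\]
because $d\log(L_M/2)\gg\varepsilon N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
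Take $P$ from Proposition \ref{prop1.3}(i). Then $q\int P\,d\mu$
is a positive integer, which does not exceed $q\|P\|$.
\end{proof}

The proofs of Theorems \ref{thm2.1} and \ref{thm2.2} need four
lemmas. They hold for any fixed $C_0$, which only affects how
large $N$ has to be.

\begin{lemma} \label{lem3.1}
Uniformly for $N/2\le y\le n$, the number of divisors of $L_N$ in
$[1,y]$ is $y\,(\rho(\log y/\log N)+o(1))$. In particular, for
$\delta:=\rho(u)/4$,
\begin{equation} \label{3.2}
|S\cap(2y/3,y]|\ge\delta y,\qquad N\le y\le n.
\end{equation}
\end{lemma}

\begin{proof}
Dickman's theorem \cite[Ch. III.5]{Ten} gives this asymptotic
formula for the integers up to $y$ that have no prime factor above
$N$. If such an integer does not divide $L_N$, then it is
divisible by a prime power $p^i>N$ with $i\ge2$. This happens for
$o(y)$ integers, because $\sum_p\sum_{i\ge2}p^{-i}$ converges. We
obtain \eqref{3.2} by subtracting the counts at $y$ and $2y/3$,
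and using the continuity of $\rho$.
\end{proof}

\begin{lemma} \label{lem3.2}
Let $f$ be a function on $S$, let $K\subset S$, and let $l\ge1$.

\textup{(a)} We have $\langle z^i\rangle_K=0$ for $0\le i\le|K|-2$,
and
\[
\left|\langle z^{|K|-1}\rangle_K\right|=\prod_{k\in K}k,\qquad
\left\langle\frac1{z+c}\right\rangle_K=\prod_{k\in K}\frac{k}{k+c},
\quad c\ge-1.
\]

\textup{(b)} If $0\le c\le2n$, then $[(z-c)f]_{l+1}\le3n\,[f]_l$.

\textup{(c)} If $f$ vanishes on $Z\subset S$ and $|Z|\ge l$, then
\[
|f(k)|\le[f]_l\prod_{j\in Z}\left|1-\frac kj\right|,\qquad k\in S.
\]
\end{lemma}

\begin{proof}
Part (a) restates the standard values of divided differences. For
$k\in K$ and $|K|\ge2$, it follows from \eqref{2.3} that
$\langle(z-k)f\rangle_K=-k\langle f\rangle_{K\setminus\{k\}}$.
Hence
\[
\langle(z-c)f\rangle_K=(k-c)\langle f\rangle_K
-k\langle f\rangle_{K\setminus\{k\}},
\]
which gives (b). For (c), we may suppose that $k\notin Z$. The sum
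\eqref{2.3} for $K=Z\cup\{k\}$ then reduces to the single term
$kf(k)/\prod_{j\in Z}(1-k/j)$.
\end{proof}

For $K\subset S$, we introduce the polynomial
\[
M_K(x):=\sum_{k\in K}k\,x^{k-1}\prod_{j\in K,\ j\neq k}\frac{j}{j-k}.
\]
Up to normalization, these are the generalized Bernstein
polynomials of Hirschman and Widder \cite{HW}.

\begin{lemma} \label{lem3.3}
We have $\int_0^1M_K(x)\,dx=1$, and $0\le M_K\le n^2$ on $[0,1]$.
\end{lemma}

\begin{proof}
The integral equals $\langle1/z\rangle_K=1$. The bounds are clear
if $|K|=1$. Otherwise, pick $k\in K$ and let
$K':=K\setminus\{k\}$. Then
\[
M_K(x)=k\int_x^1(x/y)^{k-1}M_{K'}(y)\,\frac{dy}{y}.
\]
Indeed, both sides are combinations of $x^{j-1},\ j\in K$, their
coefficients agree for $j\in K'$, and both vanish at $x=1$.
Induction gives $M_K\ge0$. It follows that
\[
M_K(x)\le k\left\langle\frac1{z-1}\right\rangle_{K'}
\le n\prod_{2\le j\le n}\frac{j}{j-1}\le n^2. \qedhere
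\]
\end{proof}

Let $W$ be the space of real polynomials $\sum_{k\in S}c_kx^{k-1}$
that are divisible by $(1-x)^b$. This divisibility is equivalent
to
\begin{equation} \label{3.3}
\sum_{k\in S}c_kk^i=0,\qquad 0\le i<b.
\end{equation}
We need an element of $W$ that is close to the constant $1$.

\begin{lemma} \label{lem3.4}
There is $\Phi\in W$ such that $0<\Phi\le1$ on $(0,1)$ and
\[
\int_0^1\Phi(x)\,dx\ge1-N^{1-u}-N^{-2\theta}.
\]
\end{lemma}

\begin{proof}
We obtain $\Phi$ as a difference of two distribution functions.
The starting point is a kernel of Jackson type. For integers
$g\ge3$ and $h\ge1$, set
\[
J(x):=\frac{\sin^4h\phi}{h^2\sin^2\phi},\qquad x=\sin^2\phi,\quad
0\le\phi\le\frac\pi2.
\]
This is a polynomial in $x$ of degree $2h-1$, with $J(0)=0$ and
$0\le J(x)\le1/(h^2x)$. For $x\le h^{-2}$, we have $h\phi\le\pi/2$
and so $J(x)\ge(2/\pi)^4h^2x$. Thus $J\ge1/14$ on
$[h^{-2}/2,h^{-2}]$, and $\int_0^1J^g\ge14^{-g}/(2h^2)$. Let $X$
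be a random variable on $[0,1]$ with density proportional to
$J^g$. Then
\begin{equation} \label{3.4}
\E X\le\frac{14}{h^2}+2h^2\,14^g\int_{14/h^2}^\infty
\frac{x\,dx}{(h^2x)^g}\le\frac{406}{h^2}.
\end{equation}
Also, $\E X^z$ is a linear combination of $1/(z+i)$ with
$g<i\le2gh$.

We now move these poles to the available exponents. Choose
$1=u_0<u_1<\ldots<u_l<u$ and $0<\delta_j<\rho(u_j)$, independent
of $N$, so that
\[
\sum_{j=1}^l\delta_j(u_j-u_{j-1})>\theta.
\]
Let $k_1<k_2<\ldots$ be the divisors of $L_N$. We have $k_i=i$ for
$i\le N$, and Lemma \ref{lem3.1} shows that $k_i\le i/\delta_j$
for all $i\le N^{u_j}$. Put
\[
g_j:=\lceil N^{u_{j-1}}\rceil,\qquad
h_j:=\lfloor N^{u_j}/(2g_j)\rfloor,\qquad
I_j:=\Z\cap(g_j,2g_jh_j].
\]
The sets $I_j$ are disjoint. If $I$ is their union, then
$N<k_i\le n/2$ for $i\in I$. Let $X_j$ be the variable $X$ with
parameters $g_j$ and $h_j$. For $i\in I_j$, write
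$\lambda:=k_i-1$ and $\lambda':=i/\delta_j>\lambda$. The function
\[
\frac{\lambda}{\lambda'}\cdot\frac{z+\lambda'}{z+\lambda}
=\frac{\lambda}{\lambda'}+\left(1-\frac{\lambda}{\lambda'}\right)
\frac{\lambda}{z+\lambda}
\]
equals $\E Z_i^z$, where the law of $Z_i$ is a mixture of the
point mass at $1$ and of $\lambda x^{\lambda-1}dx$ on $[0,1]$.
Take all these variables independent, and let
\[
Y:=\prod_{j=1}^lX_j^{\delta_j}\prod_{i\in I}Z_i.
\]
The factors $z+i/\delta_j$ cancel the poles of
$\E X_j^{\delta_jz}$. Hence $\E Y^z$ is a proper rational function
with the denominator $\prod_{i\in I}(z+k_i-1)$. Since
$\delta_j<1$, Jensen's inequality and \eqref{3.4} give
\[
\E Y\le\prod_{j=1}^l\left(406/h_j^2\right)^{\delta_j}\le N^{-2\theta}.
\]

Next, choose $K\subset S\cap(2n/3,n]$ with $|K|=b$. Let $Y'$ be
independent of $Y$, and equal to a product of independent
variables with the distribution functions $x^{k-1},\ k\in K$.
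Define
\[
\Phi(x):=\Prob(YY'\le x)-\Prob(Y'\le x)=\Prob(YY'\le x<Y').
\]
Both $\E(YY')^z$ and $\E(Y')^z$ are linear combinations of
$1/(z+k-1),\ k\in S$. A finite signed measure on $[0,1]$ is
determined by its moments, so $\Phi$ is a linear combination of
$x^{k-1},\ k\in S$. For $0<x<1$, we have
\[
0<\Prob(Y\le x)\Prob(Y'>x)\le\Phi(x)\le\Prob(Y'>x)
\le\prod_{k\in K}(1-x^{k-1}).
\]
Thus $0<\Phi\le1$, and $(1-x)^b$ divides $\Phi$. Finally,
$\int_0^1\Phi=(1-\E Y)\,\E Y'$, where
$\E Y'=\prod_{k\in K}(1-1/k)\ge1-3b/(2n)\ge1-N^{1-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Take $C_0$ from Theorem \ref{thm2.2}, which is proved
independently below. By \eqref{3.3}, $\Lambda:=W\cap\Z[x]$ is a
lattice of full rank $r:=|S|-b\le n$ in $W$, and it is a direct
summand of $\Z^S$.

We first find $P_0\in\Lambda$ with integral $1/D$. The integrals
of the elements of $\Lambda$ form a subgroup $\Gamma$ of
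$D^{-1}\Z$. As in \cite{BS}, we use beta integrals. For $N/2<j\le
N$, the polynomial $x^a(1-x)^{j-1-a}$ belongs to $\Lambda$, and
its integral is the reciprocal of $j\binom{j-1}{a}$. Hence
$1/j\in\Gamma$ for all these $j$, and so $1/L_N\in\Gamma$. If
$p>N$ is a prime factor of $D$, let $K:=\{a+1,\ldots,a+b,p\}$.
Then $M_K\in W$ by Lemma \ref{lem3.2}(a), and the coefficients of
$M_K/p$ have denominators prime to $p$. Thus $c/p\in\Gamma$ for an
integer $c$ prime to $p$. It follows that $\Gamma=D^{-1}\Z$.

The polynomials $M_K$ with $K\subset S$ and $|K|>b$ lie in $W$.
They span it, because adding one element at a time to a fixed set
of $b$ nodes produces $r$ independent ones. We give $W$ the norm
\[
\|E\|_*:=\min\Big\{\sum_{|K|>b}|e_K|:\ E=\sum_{|K|>b}e_KM_K\Big\}.
\]
Every element of the dual lattice $\Lambda^*$ has the form
$\sum c_kx^{k-1}\mapsto\sum c_k\xi(k)$ with $\xi:S\to\Z$. Its
value at $M_K$ is $\langle\xi\rangle_K$, so its dual norm is
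$[\xi]_b$. If this norm is at most $T$, then Theorem \ref{thm2.2}
and \eqref{3.3} show that the functional is a multiple of the
integral. Therefore the second successive minimum of $\Lambda^*$
satisfies $\lambda_2(\Lambda^*)\ge T$.

Banaszczyk's transference theorem \cite{Ban} states that
$\lambda_i(\Lambda^*)\lambda_{r+1-i}(\Lambda)\le r$ for a lattice
of rank $r$ with a Euclidean norm. By John's ellipsoid theorem,
the bound $r^{3/2}$ holds for an arbitrary norm. Hence there are
linearly independent $E_1,\ldots,E_{r-1}\in\Lambda$ with
\[
\|E_i\|_*\le\frac{n^2}{T}=\frac1{n^4D}.
\]
Lemma \ref{lem3.3} gives $|\int_0^1E_i|\le\|E_i\|_*<1/D$, which
forces $\int_0^1E_i=0$. So the $E_i$ form a basis of the subspace
of $W$ on which the integral vanishes. Write $E_i=\sum_Ke_{i,K}M_K$
with $\sum_K|e_{i,K}|=\|E_i\|_*$, and let
$\Psi:=\sum_{i,K}|e_{i,K}|M_K\in W$. By Lemma \ref{lem3.3},
\begin{equation} \label{3.5}
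\int_0^1\Psi\le\frac1{n^3D}\qquad\mbox{and}\qquad
\sum_{i=1}^{r-1}|E_i|\le\Psi\le\frac1{nD}\quad\mbox{on }[0,1].
\end{equation}

Take $\Phi$ from Lemma \ref{lem3.4}, and choose $\sigma$ so that
$\sigma\Phi+\Psi$ has integral $1/D$. Then
\[
0<\sigma\le\frac{1}{D\,(1-N^{1-u}-N^{-2\theta})}.
\]
We have $\sigma\Phi+\Psi-P_0=\sum y_iE_i$ with real $y_i$. Set
\[
P:=P_0+\sum_{i=1}^{r-1}\lfloor y_i\rfloor E_i\in\Lambda.
\]
Then $\int_0^1P=1/D$, and \eqref{3.5} gives
$|P-\sigma\Phi-\Psi|\le\Psi$. In other words,
\[
\sigma\Phi\le P\le\sigma\Phi+2\Psi\qquad\mbox{on }[0,1].
\]
This proves the positivity of $P$ and the bound for its norm.
Since $P\in\Lambda$, its degree is less than $n$ and $\den P\mid
D$. The value of the integral shows that $\den P=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
The constants $C_1,C_2,C_3$ below do not depend on $C_0$, which is
chosen in Step 2. Note that $T\le e^{(A+1)N}$ and $b\log n=O(N)$.
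We refer to \cite{BG} for Siegel's lemma, Mahler's measure and
heights.

Subtracting from $\xi$ an integer polynomial of degree less than
$b$ changes neither the hypothesis nor the conclusion. Let
$\varphi_0$ be the polynomial of degree less than $b$ that
interpolates $\xi$ at some $b$ points of $S$. Lemma
\ref{lem3.2}(c) gives $|\xi-\varphi_0|\le Tn^b$ on $S$. We round
the coefficients of $\varphi_0$ to integers and subtract the
result from $\xi$. Thus we may assume that
\begin{equation} \label{3.6}
|\xi(k)|\le(T+b)\,n^b\le e^{C_1N},\qquad k\in S.
\end{equation}

\smallskip
{\em Step 1. An auxiliary function.} Let $C_2:=4(3C_1+A+2)$, and
set
\[
m:=2\left\lceil\frac{C_2N}{\log Q}\right\rceil,\qquad
t:=\left\lfloor m\,(n/m)^{1/4}\right\rfloor.
\]
Then $m\ge2b$, $m\log n=O(N)$, and $NQ^{1/5}\le t=o(n)$. Cut the
ordered set $S\cap(2n/3,n]$ into blocks of $t$ consecutive
elements. By \eqref{3.2}, some block $Z_1$ has diameter $O(t)$.
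Cutting $Z_1$ in the same way, we find $Z_2\subset Z_1$ with
$3m/2$ elements and diameter $O(m)$. Let $c:=\min Z_2$. We look
for polynomials
\[
U(z)=\sum_{i=0}^my_i\binom{z-c}{i},\qquad
V(z)=\sum_{i=0}^my_i'\binom{z-c}{i},\qquad y_i,y_i'\in\Z,
\]
such that $F:=V\xi-U$ vanishes on $Z_2$. These are $3m/2$ linear
equations in $2m+2$ unknowns, with integer coefficients bounded by
$e^{C_1N+O(m)}$. Since $(3m/2)/(m/2+2)<3$, Siegel's lemma gives a
nonzero solution bounded by $e^{3C_1N+O(m)}$. Here $V\neq0$, as
otherwise $U$ would have more than $m$ zeros and would vanish too.

Parts (a) and (b) of Lemma \ref{lem3.2} imply
\[
[F]_{b+m}\le e^{3C_1N+O(m)}\,\frac{(3n)^m}{m!}\,T
\le e^{(3C_1+A+1)N+O(m)}\,(n/m)^m.
\]
For $k\in Z_1$ and $j\in Z_2$, we have
$|1-k/j|=O(t/n)=O((n/m)^{-3/4})$. As $|Z_2|\ge b+m$, part (c)
yields
\[
|F(k)|\le e^{(3C_1+A+1)N+O(m)}\,(n/m)^{-m/8}<1,\qquad k\in Z_1,
\]
where we used $(n/m)^{m/8}\ge Q^{m/8}\ge e^{C_2N/4}$ and $m=o(N)$.
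But $F$ takes integer values on $S$, so it vanishes on $Z_1$.

\smallskip
{\em Step 2. The function $\xi$ is rational.} By the length of a
polynomial we mean the sum of the moduli of its coefficients. The
polynomials $m!\,U$ and $m!\,V$ lie in $\Z[z]$ and have length
$e^{O(N)}$. Dividing them by their primitive greatest common
divisor, we obtain $U_0,V_0\in\Z[z]$ of degree at most $m$,
without common zeros, and with $V_0\neq0$. Comparison with
Mahler's measure shows that this division increases the length by
a factor of at most $2^m$. Hence the integer-valued function
$F_0:=V_0\xi-U_0$ satisfies
\[
[F_0]_{b+m}\le e^{O(N)}(3n)^m\,T<e^{C_3N}.
\]
It vanishes at no fewer than $t-m\ge t/2\ge b+m$ points of $Z_1$.
For $k\in S$ and $j\in Z_1$, we have
$|1-k/j|\le\max(1-k/n,1/2)\le e^{-k/(2n)}$. Lemma \ref{lem3.2}(c)
now gives
\[
|F_0(k)|<\exp\left(C_3N-\frac{tk}{4n}\right),\qquad k\in S.
\]
Since $t\ge NQ^{1/5}$, it follows that $F_0$ vanishes on
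$Z:=S\cap(nQ^{-1/6},n]$.

The interval $(nQ^{-1/6},n]$ contains at least $\frac13\log Q$
disjoint intervals $(2y/3,y]$. Thus
$\sum_{j\in Z}1/j\ge\frac\delta3\log Q$ by \eqref{3.2}. For the
remaining $k\in S$, we apply Lemma \ref{lem3.2}(c) once more:
\[
|F_0(k)|<\exp\Big(C_3N-k\sum_{j\in Z}\frac1j\Big)
\le\exp\left(C_3N-\frac{\delta a}{3}\log Q\right)\le1,
\]
where we have chosen $C_0:=3C_3/\delta$. Therefore
\begin{equation} \label{3.7}
V_0(k)\,\xi(k)=U_0(k),\qquad k\in S.
\end{equation}
In particular, $V_0$ has no zeros in $S$.

\smallskip
{\em Step 3. The only possible pole is $0$.} Suppose that
$V_0(\alpha)=0$ with $\alpha\neq0$, and put
$\beta:=U_0(\alpha)\neq0$. Let $v$ run over the places of
$\Q(\alpha)$, with $|\cdot|_v$ extending the usual or a $p$-adic
absolute value of $\Q$. Let $d_v$ be the local degree divided by
$[\Q(\alpha):\Q]$. The height of $\alpha$ is
$h(\alpha)=\sum_vd_v\log^+|\alpha|_v=h(1/\alpha)$.

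For $k\in S$, equation \eqref{3.7} gives
\[
\frac{\beta}{k-\alpha}=\xi(k)\,\frac{V_0(k)-V_0(\alpha)}{k-\alpha}
-\frac{U_0(k)-U_0(\alpha)}{k-\alpha}.
\]
By \eqref{3.6}, the right side is an integer polynomial in
$\alpha$ of degree at most $m$ and length $e^{O(N)}$. Hence
\begin{equation} \label{3.8}
\left|\frac{\beta}{k-\alpha}\right|_v\le
B_v\max(1,|\alpha|_v)^m,\qquad k\in S,
\end{equation}
where $B_v=1$ at the finite places and $B_v=e^{O(N)}$ at the
infinite ones.

Fix an integer $s\ge2$ with $1/s\le u-1$, and let $R:=N^{1/s}\le
Q$ and $r:=\lfloor N/2^{s+1}\rfloor$. Let $q$ be a prime in
$(R/2,R]$. If $r\le j\le2r$, then $j<q^s\le N$. So every prime
power dividing $qj$ is at most $N$, and $qj\in S$. Put
$\omega:=\alpha/q$. For any integer $j_0\in[r,2r]$, we have
\begin{equation} \label{3.9}
\Delta:=\sum_{i=0}^r(-1)^i\binom ri\frac{\beta}{q(r+i)-\alpha}
=\frac{\beta}{qj_0-\alpha}\cdot
\frac{r!}{\prod_{j\neq j_0}(j-\omega)}\neq0,
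\end{equation}
where the product is over $r\le j\le2r$.

Let $v$ be finite. We use the sum in \eqref{3.9} if
$|\omega|_v\le1$, and the product otherwise. In both cases,
\eqref{3.8} gives
\[
|\Delta|_v\le\max(1,|\alpha|_v)^m\max(1,|\omega|_v)^{-r}.
\]
If $v$ is infinite, we choose $j_0$ nearest to the image of
$\omega$ in the complex plane. Then $|j-\omega|_v\ge|j-j_0|/2$,
so the product in \eqref{3.9} has modulus at least $4^{-r}r!$.
When $|\omega|_v\ge N$, its modulus is also at least
$(|\omega|_v/2)^r\ge r!\,(|\omega|_v/N)^r$. Thus
\[
|\Delta|_v\le e^{O(N)}\max(1,|\alpha|_v)^m\max(1,|\omega|_v/N)^{-r}.
\]
The product formula for $\Delta$ now yields
\begin{equation} \label{3.10}
r\,\eta_q\le m\,h(\alpha)+O(N),
\end{equation}
where
\[
\eta_q:=\sum_{v\nmid\infty}d_v\log^+\left|\frac{\alpha}{q}\right|_v
+\sum_{v\mid\infty}d_v\log^+\left|\frac{\alpha}{qN}\right|_v.
\]

Since $qN\le n$, we have $\eta_q\ge h(\alpha)-\log n$. As $r\gg N$
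and $m=o(N)$, it follows from \eqref{3.10} that
$h(\alpha)\le2\log n$. Substituting this back into \eqref{3.10},
we obtain $\eta_q=O(1)$. At a place $v\mid q$, we have
$\log^+|\alpha/q|_v\ge\log q-\log^+|1/\alpha|_v$. Hence
\[
\sum_{v\mid q}d_v\log^+|1/\alpha|_v\ge\log q-\eta_q
\ge\frac12\log R=\frac{\log n}{2su}.
\]
By Chebyshev's estimates, $(R/2,R]$ contains more than $4su$
primes $q$. Summing over them gives $h(1/\alpha)>2\log n$, which
is a contradiction.

\smallskip
{\em Step 4. The pole is at most simple.} We now know that $V_0$
is a monomial. So we can write
\[
\xi(k)=\frac{H(k)}{k^\nu},\qquad k\in S,
\]
where $1\le\nu\le m$, $H\in\Q[z]$, $\deg H\le m+1$, and $H(0)\neq0$
if $\nu\ge2$. The polynomial $H$ takes integer values at all
integers of $(a,N]$. Hence it is an integer combination of
$\binom zi,\ 0\le i\le m+1$. The function $z^{\nu-1}\xi$ differs
from $H(0)/z$ by a polynomial of degree at most $m$. Lemma
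\ref{lem3.2} therefore gives
\begin{equation} \label{3.11}
|H(0)|=\left|\langle z^{\nu-1}\xi\rangle_S\right|\le(3n)^{\nu-1}\,T.
\end{equation}

Suppose that $\nu\ge2$. Let $\mu:=\min(\nu,\lfloor R\rfloor)$ and
$y:=\max(a,m+1)$. For a prime $p>y$, the coefficients of $H$ are
$p$-integral. If also $p\le N$, then $jp\in S$ for $1\le j\le\mu$,
so $p^\mu$ divides $H(jp)$. The difference
$\sum_{j=0}^\mu(-1)^j\binom\mu jH(jp)$ is divisible by $p^\mu$ as
well, since monomials of degree below $\mu$ do not contribute to
it. Thus $p^\mu\mid H(0)$. If $p>N$ divides $D$, then $p\in S$ and
$H(0)\equiv H(p)\equiv0\pmod p$.

Let $\Pi$ be the product of the primes in $(y,N]$. There are
$O(N/\log^2N)$ primes up to $y$, so $L_N/\Pi=e^{o(N)}$ and
$\Pi\ge e^{N/3}$. Since $H(0)$ is a nonzero integer,
\[
|H(0)|\ge\Pi^\mu\,\frac{D}{L_N}\ge D\,e^{(\mu-1)N/3-o(N)}.
\]
Together with \eqref{3.11}, this gives
\[
(\mu-1)N/3\le(\nu-1)\log(3n)+o(N).
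\]
This is false if $\mu=\nu$. It is also false if $\mu=\lfloor
R\rfloor$, because the right side is $O(N)$. Therefore $\nu=1$.

\smallskip
{\em Step 5. The polynomial part.} We have
$\xi=\varphi+\lambda/z$, where $\lambda=H(0)$, and $|\lambda|\le
T$ by \eqref{3.11}. Suppose that $l:=\deg\varphi\ge b$. Then $l\le
m$. The leading coefficient of $\varphi$ is that of $H$, so its
modulus is at least $1/(l+1)!$. Choose $K\subset S\cap(2n/3,n]$
with $|K|=l+1$. By Lemma \ref{lem3.2}(a) and \eqref{2.4},
\[
2T\ge|\langle\varphi\rangle_K|\ge\frac{(2n/3)^{l+1}}{(l+1)!}
\ge\left(\frac{2n}{3(m+1)}\right)^{l+1}\ge Q^b\ge e^{2AN}.
\]
This contradicts $T\le n^6e^{AN}$. Hence $\deg\varphi<b$.
\end{proof}

\end{document}
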